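# Optimal engineering of matter interactions with squeezed vacuum and lossy optics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light that couples emitters to each other also carries information about them into every channel through which it is lost. Squeezed vacuum has been proposed as a cavity-free way to raise the cooperativity of such couplings from $C_0$ to $C_0e^{2s}$. Here we determine exactly which interactions can be engineered through lossy optics. For any number of emitters, we give a necessary and sufficient condition on the response and noise kernels, including non-reciprocal kernels and kernels with memory. The condition binds every optical network and feedback law, and two-mode squeezed vacuum attains it in the limit of large squeezing. Injected squeezing alone produces no coherent interaction. A single pass followed by homodyne detection and feedforward, however, realizes any coupling matrix, with cooperativity $C_0e^{2s}$ in the lossless limit. With transmissions $\eta_1$ before and $\eta_2$ after the emitters, the optimal cooperativity is $C_*=\eta_2/[(1-\eta_1\eta_2)/C_0+(1-\eta_1)(1-\eta_2)]$. Gaussian optics can entangle separately addressed emitters if and only if $C_*>1$.

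## I. Introduction

Programmable interactions between distant quantum systems are a basic requirement for quantum simulation. Light can provide them, but the same coupling also causes decoherence. The useful measure of a scheme is therefore the interaction it delivers for a given amount of noise.

Zeytinoğlu, İmamoğlu and Huber proposed replacing the usual cavity by a travelling beam of squeezed vacuum [1]. They argued that the anti-squeezed quadrature enhances both dispersive and dissipative interactions by $e^{2s}$, where $s$ is the squeezing parameter. They predicted cooperativities up to 10 at 50% loss, and suggested shaping the interaction by averaging over speckle patterns.

Two objects describe such a setup. The response kernel $K$ gives the force on one emitter caused by another. The noise kernel $D$ gives the fluctuations of that force. In a linear optical network $K$ is a commutator of field quadratures, so the injected state cannot change it. Squeezing must be combined with some processing of the light before it yields an interaction.

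Several kinds of processing have been studied. Parametric driving amplifies the coupling to a confined mode [2–4], although it can amplify loss as much as a linear coupling [5]. For travelling waves, Karg *et al.* cancelled back-action with optical loops and computed the loss-limited cooperativity of specific geometries [6]. Karnieli *et al.* obtained a family of many-body Hamiltonians from parametric gain between emitters [7]. Muschik *et al.* coupled two ensembles using measurement, feedback and squeezed light [8], and Lammers *et al.* derived many-body master equations from interferometric homodyne detection and local feedback [9]. Each of these works analyses particular architectures. To our knowledge, the set of interactions reachable by *any* architecture at a given loss has not been determined.

We determine this set. For $N$ emitters it is described by one matrix inequality, and we construct a squeezed-light protocol for every point in it. In particular, a coherent coupling matrix $J$ costs exactly the noise $\nu+J\mu^{-1}J/4$, where the rates $\mu$ and $\nu$ are fixed by the loss. This corrects the estimate of Ref. [1] and extends its programme to arbitrary couplings, with a proof that no other optical design has a better trade-off.

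Our bound is a fluctuation–response inequality, related to quantum Cramér–Rao bounds [10,11]. Our construction uses the nulling receiver of Ref. [12] and, in its simplest form, the detection architecture of Ref. [9]. The erasure of back-action goes back to work such as Refs. [6,13].

We first describe the lossy beam and the squeezed input. We then state the results, evaluate them for realistic parameters and apply them to coherent, dissipative and chiral interactions. The derivations are in the Appendices.

## II. Squeezed vacuum in a lossy travelling-wave geometry

We set $\hbar=1$ and use $x=a+a^\dagger$ and $p=-i(a-a^\dagger)$, so that vacuum variances equal one. Emitter $j$ is finite dimensional and couples through a Hermitian operator $O_j$, as in the Raman scheme of Ref. [1].

Time is divided into steps $n=1,\dots,L$ of length $\tau$. In each step, $M$ beam modes make one *pass*, which consists of a loss, a kick and a second loss:

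$$
\begin{aligned}
a_{\rm at}&=\sqrt{\eta_1}\,a_{\rm in}+\sqrt{1-\eta_1}\,a_1,\\
U&=\exp\!\big[-i\sqrt\tau\,O^T(w^Tp_{\rm at}+\gamma^{1/2}p_0)\big],\\
a_{\rm out}&=\sqrt{\eta_2}\,a_{\rm at}+\sqrt{1-\eta_2}\,a_2 .
\end{aligned}\tag{1}
$$

The real $M\times N$ matrix $w$ contains the mode functions at the emitters, weighted by the pump. The matrix $\kappa=w^Tw$ gives the scattering rates into the beam. The real matrix $\gamma\succeq0$ gives those into the uncollected modes $p_0$. The modes $a_1$, $a_2$ and $p_0$ are fresh vacuum in each step, and lost light is never recovered.

We call the case $w=\sqrt\kappa\,\mathbb 1$, with scalar $\gamma$, *separate beams*. Its bare cooperativity is $C_0=\kappa/\gamma$.

Everything else is the *controller*. It prepares $a_{\rm in}$, receives $a_{\rm out}$, and may contain any quantum memory, amplifier, nonlinear element or detector. After each pass it may apply a kick $\exp(-i\sqrt\tau\,O^Tf_n)$, where the classical force $f_n$ depends on its measurement record. Between steps the emitters evolve under any Hamiltonian $H_0$. Unless stated otherwise, the pump is fixed in advance. Cavities and optical loops are controllers that send $a_{\rm out}$ back into a later pass.

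For $\eta=\eta_1\eta_2<1$, the relevant quantities are

$$
\alpha=\sqrt{\frac{\eta_2}{1-\eta}}\;w,\qquad
\mu=\alpha^T\alpha,\qquad
\nu=\gamma+\frac{(1-\eta_1)(1-\eta_2)}{1-\eta}\,\kappa .\tag{2}
$$

For separate beams their ratio is

$$
C_*=\frac{\mu}{\nu}=\frac{\eta_2}{(1-\eta)/C_0+(1-\eta_1)(1-\eta_2)} .\tag{3}
$$

The optimal input is one half of a two-mode squeezed vacuum, whose other half stays in the controller. At finite $s$ it gives (Appendix C)

$$
\alpha_s=\sqrt{\frac{\eta_2}{1-\eta\tanh^2s}}\;w,\qquad
\nu_s=\nu+\frac{\eta_1(1-\eta_2)^2\,\kappa}{(1-\eta)\,[1+2(1-\eta)\sinh^2s]} .\tag{4}
$$

These tend to $\alpha$ and $\nu$ as $s\to\infty$.

## III. Atom-field coupling

We describe measurements unitarily and work in the interaction picture of the optics. The force in step $n$ is then

$$
F_n=w^Tp_{{\rm at},n}+\gamma^{1/2}p_{0,n}+f_n .\tag{5}
$$

We subtract its mean, which is a local field, and stack all steps into one vector $F$. The matrices $\alpha$ and $\nu$ then act block diagonally. Writing $[A,B^T]$ for the matrix of commutators, the response is

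$$
K_{nm}=-i\langle[F_n,F_m^T]\rangle\quad(n>m),\qquad K_{nn}=-i\langle[f_n,F_n^T]\rangle ,\tag{6}
$$

with $K_{nm}=0$ for $n<m$. We call such block lower triangular matrices *causal*. The real symmetric noise kernel $D$ is defined by

$$
S\equiv\langle FF^T\rangle=D+\tfrac i2(K-K^T).\tag{7}
$$

Let $z$ and $z'$ be two histories of eigenvalues of the $O_j$. The light multiplies their contribution to the emitter density matrix by the influence functional [14]

$$
I[z,z']=\exp\Big[-\frac\tau2(z-z')^TD(z-z')-\frac{i\tau}2(z-z')^TK(z+z')\Big].\tag{8}
$$

This is exact for a *linear Gaussian* controller, which uses Gaussian states and operations with feedback linear in homodyne outcomes. For any other controller it holds to second order in the coupling (Appendix A).

In the geometry of Ref. [1] there is one pass and no feedback. The forces are then $p$ quadratures of distinct modes, and they all commute. Hence $K=0$, and the emitters see a classical random field for any input state and any squeezing bandwidth. Anti-squeezing enlarges $D$. The dispersive term proportional to $e^{2s}$ is absent from this exact treatment, which retains the modes on both sides of the pump frequency.

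Our main result describes what a general controller can do.

**Result 1 (reachable interactions).** *(a) For every controller whose forces have finite second moments, there is a complex causal matrix $G$ such that*

$$
K=2(\operatorname{Re}G)\,\alpha,\qquad
D+\tfrac i2(K-K^T)\succeq\nu+GG^\dagger .\tag{9}
$$

*(b) If $(K,D)$ satisfies Eq. (9) with $(\alpha_s,\nu_s)$ in place of $(\alpha,\nu)$, a linear Gaussian controller using two-mode squeezed vacuum with parameter $s$ realizes it exactly. Every pair allowed by (a) is approached as $s\to\infty$, with $K$ held fixed.*

Appendices B and C prove the two parts. No Markov approximation is made, and the result is independent of $H_0$. By a Schur complement, Eq. (9) is a linear matrix inequality. Minimizing any linear measure of noise for a prescribed $K$ is therefore a semidefinite program.

When the kernels consist of identical diagonal blocks, the limit $\tau\to0$ gives

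$$
\dot\rho=-i[H_0,\rho]-\frac i2\sum_{jk}K_{jk}\,[O_j,\{O_k,\rho\}]-\frac12\sum_{jk}D_{jk}\,[O_j,[O_k,\rho]] .\tag{10}
$$

Equation (9) then holds for $N\times N$ matrices. It also holds for the zero-frequency parts of kernels with memory, so memory cannot improve the rates seen by slow emitters.

A symmetric response $K=J$ is the Hamiltonian $\frac12\sum_{jk}J_{jk}O_jO_k$. For invertible $\mu$, Result 1 shows that the least noise compatible with it is

$$
D_{\min}=\nu+\tfrac14J\mu^{-1}J .\tag{11}
$$

For separate beams this implies

$$
\frac{\big(\sum_kJ_{jk}^2\big)^{1/2}}{D_{jj}}\le\sqrt{C_*},\tag{12}
$$

with equality in the optimal protocol when $\sum_kJ_{jk}^2=4\mu\nu$. Thus $C_*$ is the cooperativity that governs coherent dynamics, for every $N$ and every interaction range.

Coherent couplings can also be obtained with the single-mode squeezed vacuum of Ref. [1], without any further squeezer.

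**Result 2 (single-pass protocol).** *Let $w$ be square and invertible, and let $J$ be any real symmetric matrix. Send in squeezed vacuum with $\langle p_{\rm in}^2\rangle=e^{2s}$ in each mode. A passive interferometer, homodyne detection and feedforward then realize Eq. (10) with $K=J$ and $D=\nu_{\rm sq}+\frac14J\mu_{\rm sq}^{-1}J$, where*

$$
\mu_{\rm sq}=\frac{\eta_2\,\kappa}{1-\eta+\eta e^{-2s}},\qquad
\nu_{\rm sq}=\gamma+\frac{(1-\eta_2)V}{1-\eta_2+\eta_2V}\,\kappa ,\tag{13}
$$

*and $V=1-\eta_1+\eta_1e^{2s}$.*

The squeezed quadrature reads out the emitters. The anti-squeezed quadrature reveals the back-action, which the feedforward removes. The two tasks are compatible because $J$ is symmetric (Appendix D). Without loss, $C_{\rm sq}\equiv\mu_{\rm sq}/\nu_{\rm sq}=C_0e^{2s}$. The law anticipated in Ref. [1] therefore holds for this protocol, and it holds for arbitrary $J$.

The value $C_*=1$ is a sharp threshold, even when the feedback is nonlinear.

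**Result 3 (entanglement threshold).** *Let the emitters have no direct interactions. Let the controller use states with non-negative Wigner function, Gaussian channels and homodyne detection. Its record may be processed arbitrarily to choose later optical operations, pump settings and local operations on the emitters. Suppose that for each pump setting there is a positive diagonal matrix $\Lambda$ with $\mu\preceq\Lambda\preceq\nu$. Then the protocol can be reproduced by local operations and classical communication, so it creates no entanglement even with postselection. For separate beams this condition is $C_*\le1$. If $C_*>1$, a linear Gaussian controller entangles two qubits.*

The proof is in Appendix E. The result generalizes the 50% efficiency thresholds known for diffusive detection [15,16], and is related to the noise inequality for classically mediated forces [17].

Finally, Eq. (11) has a counterpart for non-Gaussian controllers that is valid to all orders.

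**Result 4 (Ising evolution with any controller).** *Consider qubits with $O_j=\sigma^z_j$, separate beams and $H_0=0$, pumped for a time $T$. Suppose a controller implements $\exp(-iT\sum_{j<k}J_{jk}\sigma_j^z\sigma_k^z)$ up to dephasing that multiplies every coherence differing only in qubit $j$ by $e^{-\Gamma_j}$. Then*

$$
\Gamma_j\ge2\nu T+\frac12\sum_{k\ne j}\ln\!\left[1+\frac{\sin^2(2J_{jk}T)}{e^{4\mu T}-1}\right].\tag{14}
$$

As $T\to0$, the right side becomes $2T(\nu+\sum_{k\neq j}J_{jk}^2/4\mu)$. This is the dephasing of Eq. (11) with $J_{jj}=0$. Photon counting and optical nonlinearities therefore cannot improve an Ising master equation that holds from the initial time onward (Appendix F).

## IV. Experimental considerations

The table evaluates Eqs. (3) and (13) for separate beams. Uniform interferometer and detector losses are included in $\eta_2$. The squeezing is specified before any loss.

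| $C_0$ | $\eta_1$ | $\eta_2$ | Squeezing | $C_{\rm sq}$ | $C_*$ |
|---|---|---|---|---|---|
| 0.1 | 0.50 | 1 | 23 dB | 0.20 | 0.20 |
| 0.1 | 0.99 | 0.99 | 23 dB | 4.0 | 5.0 |
| 1 | 0.95 | 0.95 | 0 dB | 0.90 | 9.5 |
| 1 | 0.95 | 0.95 | 15 dB | 7.2 | 9.5 |

The first row uses the parameters of Ref. [1]. Wherever the 50% loss occurs, $C_*\le C_0/(1-\eta)=0.2$. By Result 3, no Gaussian protocol entangles such emitters, and the predicted value of 10 measures added noise. The other rows show where squeezing is useful. In the last two, the 15 dB demonstrated in Ref. [18] raises the cooperativity eightfold, to three quarters of the ultimate limit.

A ring cavity built from the same optics obeys the same limit, with or without an intracavity amplifier. This is consistent with Ref. [2], where the cavity damping channel is fed with squeezed vacuum. Such a port belongs to the controller, and $\eta$ then refers to the remaining loss.

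The model assumes linear coupling, so the pump must be much brighter than the squeezed beam. Result 2 also requires a feedforward delay that is short compared with the emitter dynamics. Attaining $C_*$ itself requires ideal elements inside the controller, whereas the bounds hold for imperfect ones as well.

## V. Applications

We first consider translationally invariant interactions on a periodic array with separate beams. Every symmetric kernel $J(\mathbf r_j-\mathbf r_k)$ is diagonal in the same basis of cosines and sines. One fixed interferometer therefore suffices in Result 2, and the kernel is programmed through local-oscillator phases and electronic gains. The programmable optical element acts only on classical light, so its diffraction loss does not enter $\eta$.

Kernels of either sign are obtained without time averaging. The noise at momentum $\mathbf q$ is $\nu_{\rm sq}+J(\mathbf q)^2/4\mu_{\rm sq}$. This includes attraction concentrated at a finite momentum, as required for the supersolid considered in Ref. [1]. For a spin glass with couplings of variance $\bar J^2/N$, Eq. (11) gives a mean dephasing rate $\nu+\bar J^2/4\mu$ at large $N$. All-to-all connectivity thus carries no penalty that grows with system size.

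Dissipative interactions between two emitters correspond to $K_{12}=-K_{21}=k>0$. The jump operators $(O_1\pm iO_2)/\sqrt2$ then have rates $R_\pm$ with $R_+-R_-=2k$. For separate beams the smallest unwanted rate is

$$
R_-^{\min}=\nu+\frac{[\max(0,k-2\mu)]^2}{4\mu}.\tag{15}
$$

Correlated decay can therefore be added at any rate up to $4\mu$ with no noise beyond $\nu$, and at no higher rate.

A chiral interaction has $K_{21}=k>0$ and no other entries. Its ideal form is a cascaded master equation with the single jump operator $\sqrt{R_1}\,O_1-i\sqrt{R_2}\,O_2$, where $R_1R_2=k^2/4$. It is reachable, on top of the background $\nu$, exactly when $R_1\le\mu$. Both statements are derived in Appendix G.

## VI. Conclusion

We have characterized the response and noise that lossy travelling light can impose on any number of emitters. Squeezed vacuum with homodyne feedforward reaches the whole allowed set without a cavity. For coherent interactions, the exponential gain $e^{2s}$ is available for every coupling matrix until loss limits the cooperativity to $C_*$.

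Two restrictions remain. We treated Hermitian couplings with real mode functions. In addition, $K$ and $D$ fix the dynamics completely only for linear Gaussian controllers. Equation (14) excludes a non-Gaussian advantage for short Ising evolutions. It does not exclude one when $\mu T\gtrsim1$, or when the pump is switched in response to detection events.

## Appendix A: The force exerted by a lossy beam

Here we separate the force into three parts and derive Eq. (8). Let $\ell=\sqrt{1-\eta}$ and define

$$
e=\frac{\sqrt{\eta_2(1-\eta_1)}\,a_1+\sqrt{1-\eta_2}\,a_2}{\ell},\qquad
e_\perp=\frac{\sqrt{1-\eta_2}\,a_1-\sqrt{\eta_2(1-\eta_1)}\,a_2}{\ell},\qquad
\hat e=\ell\,a_{\rm in}-\sqrt\eta\,e .\tag{A1}
$$

With the kicks switched off, $a_{\rm out}=\sqrt\eta\,a_{\rm in}+\ell e$. The modes $\hat e$ and $e_\perp$ are orthogonal to $a_{\rm out}$, so they span the lost light. Substitution gives

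$$
\ell\,a_{\rm at}=\sqrt{\eta_2}\,e+\sqrt{\eta_1}\,\hat e+\sqrt{(1-\eta_1)(1-\eta_2)}\,e_\perp .\tag{A2}
$$

Therefore

$$
F_n=\alpha^Tp_{e,n}+\Phi_n+\zeta_n,\qquad
\Phi_n=\frac{\sqrt{\eta_1}}{\ell}\,w^Tp_{\hat e,n}+f_n ,\tag{A3}
$$

where $\zeta_n$ collects the terms in $p_{\perp,n}$ and $p_{0,n}$. For every controller these parts have three properties.

1. The modes $e_n$ start in vacuum and commute with all operators of earlier steps.
2. The operator $\Phi_n$ acts on lost light and on a stored classical record, neither of which is altered later. Its components commute with each other, with $f_n$, with every $\Phi_m$, and with $F_m$ for $m>n$.
3. The operator $\zeta_n$ acts on vacuum modes on which nothing else acts. Its components commute and have covariance $\nu$.

For a history $z$, the light evolves under the ordered product

$$
U_z=\prod_n e^{-i\sqrt\tau\,z_n^Tf_n}\,e^{-i\sqrt\tau\,z_n^T(F_n-f_n)},\tag{A4}
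$$

with later steps on the left, and $I=\langle U_{z'}^\dagger U_z\rangle$. For a linear Gaussian controller all commutators are numbers. The Baker–Campbell–Hausdorff formula then gives $U_z=e^{-i\tau z^TKz/2}e^{-i\sqrt\tau z^TF}$. Combining $U_{z'}^\dagger$ with $U_z$ adds the phase $\tau z'^T(K-K^T)z/2$, and the Gaussian average gives Eq. (8). For a general controller, expanding Eq. (A4) to second order gives the same terms with the averaged commutators of Eq. (6).

## Appendix B: The bound for arbitrary controllers

Here we prove Result 1(a). Purify the initial state of the optics to $|\Psi\rangle$ and define

$$
G_{nj,mk}=\langle\Psi|F_{nj}\,e^\dagger_{mk}|\Psi\rangle .\tag{B1}
$$

By property 1, $G$ is causal.

For $n>m$, properties 2 and 3 give $[F_n,F_m^T]=[F_n,p_{e,m}^T]\alpha$. For $n=m$, they give $[f_n,F_n^T]=[f_n,p_{e,n}^T]\alpha$. The latter equals $[F_n,p_{e,n}^T]\alpha$, because $F_n-f_n$ commutes with $p_{e,n}$. Since $e|\Psi\rangle=0$, we have $\langle[F,p_e^T]\rangle=2i\operatorname{Re}G$. Hence $K=2(\operatorname{Re}G)\alpha$.

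Next, let $y$ be a complex vector. By property 3,

$$
y^\dagger Sy=y^\dagger\nu y+\big\|\,y^T(F-\zeta)|\Psi\rangle\big\|^2 .\tag{B2}
$$

The vectors $e^\dagger_{mk}|\Psi\rangle$ are orthonormal. The components of $y^T(F-\zeta)|\Psi\rangle$ along them are the entries of $G^\dagger y$. Bessel's inequality gives $y^\dagger Sy\ge y^\dagger(\nu+GG^\dagger)y$, which proves Eq. (9).

The zero-frequency kernels are $\bar K=E^TKE$ and $\bar D=E^TDE$, where $E=L^{-1/2}(\mathbb 1,\dots,\mathbb 1)^T$. Set $\bar G=E^TGE$, with identity blocks of the appropriate sizes. Since $\alpha E=E\alpha$, we have $\bar K=2(\operatorname{Re}\bar G)\alpha$. Since $EE^T\preceq\mathbb 1$, we have $E^TGG^\dagger E\succeq\bar G\bar G^\dagger$. Thus Eq. (9) holds for $(\bar K,\bar D)$.

Finally, write $G=A+iB$ and take the real part of Eq. (9). As $\alpha\mu^{-1}\alpha^T$ is a projector,

$$
D\succeq\nu+AA^T+BB^T\succeq\nu+A\alpha\mu^{-1}\alpha^TA^T=\nu+\tfrac14K\mu^{-1}K^T .\tag{B3}
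$$

For symmetric $K=J$, the real matrix $G=J\mu^{-1}\alpha^T/2$ satisfies Eq. (9) with equality in Eq. (B3). Together with Result 1(b), this proves Eq. (11). Equation (12) follows from the inequality between arithmetic and geometric means.

## Appendix C: Attaining the bound with two-mode squeezed vacuum

Here we prove Result 1(b). Write $c=\cosh s$, $\sigma=\sinh s$, $\theta=\tanh s$ and $\Delta=\sqrt{1-\eta\theta^2}$. For each beam mode and step, the controller sends $a_{\rm in}=cg_1+\sigma g_2^\dagger$ and keeps $b=cg_2+\sigma g_1^\dagger$, where $g_1$ and $g_2$ are vacuum modes.

After the pass, a second two-mode squeezer produces

$$
d=\frac{a_{\rm out}-\sqrt\eta\,\theta\,b^\dagger}{\Delta},\qquad
h=\frac{b-\sqrt\eta\,\theta\,a_{\rm out}^\dagger}{\Delta}.\tag{C1}
$$

Define $g_3=(\ell g_1-\sqrt\eta\,e/c)/\Delta$. Substitution gives

$$
d=\frac{\sqrt\eta\,g_1/c+\ell e}{\Delta},\qquad
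h=c\Delta\,g_2+\ell\sigma\,g_3^\dagger,\qquad
\hat e=c\Delta\,g_3+\ell\sigma\,g_2^\dagger .\tag{C2}
$$

Thus $d$, $g_2$ and $g_3$ are independent vacuum modes. The pair $(h,\hat e)$ is a two-mode squeezed vacuum with $\sinh s'=\ell\sigma$. Consequently, $\delta=p_{\hat e}+\tanh(2s')\,p_h$ is uncorrelated with $p_h$ and has variance $1/\cosh2s'$.

Inserting $e=\ell a_{\rm out}-\sqrt\eta\,\hat e$ into Eq. (A2) gives

$$
p_{\rm at}=\sqrt{\eta_2}\,p_{\rm out}+\frac{\sqrt{\eta_1}(1-\eta_2)}{\ell}\,p_{\hat e}+\frac{\sqrt{(1-\eta_1)(1-\eta_2)}}{\ell}\,p_\perp ,\tag{C3}
$$

where $p_{\rm out}=(p_d-\sqrt\eta\,\theta\,p_h)/\Delta$. The force of the pass is therefore

$$
F_n-f_n=\alpha_s^Tp_{d,n}+\varphi_n+\zeta_n' .\tag{C4}
$$

Here $\varphi_n$ is a multiple of $w^Tp_{h,n}$, which the controller measures. The remainder is $\zeta'_n=\zeta_n+\sqrt{\eta_1}(1-\eta_2)w^T\delta_n/\ell$. It commutes with, and is independent of, $d_n$ and $p_{h,n}$. Its covariance is $\nu_s$, which establishes Eq. (4).

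Now let $(K,D,G)$ satisfy Eq. (9) with $(\alpha_s,\nu_s)$, and put $\Xi=S-\nu_s-GG^\dagger\succeq0$. With additional vacuum modes $v$ inside the controller, define the Hermitian vectors

$$
Y=(Gd+\Xi^{1/2}v)+{\rm H.c.},\qquad f=Y-\alpha_s^Tp_d-\varphi ,\tag{C5}
$$

where H.c. acts on each component. Then $\langle YY^T\rangle=S-\nu_s$. It follows that $[Y,Y^T]=i(K-K^T)$. Also $[Y,p_d^T]\alpha_s=2i(\operatorname{Re}G)\alpha_s=iK$. Hence

$$
[f,f^T]=i(K-K^T)-iK+iK^T=0 .\tag{C6}
$$

Because $G$ is causal, $f_n$ involves only modes that the controller holds after pass $n$. By Eq. (C6), these forces can be measured in sequence. In step $n$, a Gaussian unitary maps the new linearly independent components of $f_n$ onto $p$ quadratures of separate modes, which are homodyned. Later components commute with these quadratures, so they are combinations of the recorded outcomes and the remaining modes.

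The controller applies the outcome $f_n$ as its force. The response is $-i[Y,p_d^T]\alpha_s=K$. The total force is $F=Y+\zeta'$, whose correlation matrix is $S$. This proves the exact statement.

For the limit, let $(K,D,G)$ satisfy Eq. (9) itself. Put $\lambda=\Delta/\ell\ge1$, so that $\lambda\alpha_s=\alpha$, and choose

$$
G_s=\lambda G,\qquad D_s=D+\nu_s-\nu+2(\lambda^2-1)\operatorname{Re}(GG^\dagger).\tag{C7}
$$

The response is unchanged. The matrix inequality holds because $2\operatorname{Re}(GG^\dagger)-GG^\dagger=(GG^\dagger)^T\succeq0$. As $s\to\infty$, we have $\lambda\to1$ and $D_s\to D$.

## Appendix D: The single-pass protocol

Here we prove Result 2. In each mode, $p_{\rm at}$ has variance $V$ and $p_{\rm out}$ has variance $V'=1-\eta_2+\eta_2V$. Their covariance is $\sqrt{\eta_2}V$. With $\beta=\sqrt{\eta_2}V/V'$, the residual $p_{\rm at}-\beta p_{\rm out}$ has variance $(1-\eta_2)V/V'$. The variance of $x_{\rm out}$ is $1-\eta+\eta e^{-2s}$.

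Choose

$$
f=w^T\big(-\beta\,p_{\rm out}+\mathcal J\,x_{\rm out}\big),\qquad
\mathcal J=\frac{(w^T)^{-1}Jw^{-1}}{2\sqrt{\eta_2}} .\tag{D1}
$$

The matrix $\mathcal J$ is real symmetric, so $\mathcal J=Q\,{\rm diag}(\lambda_l)\,Q^T$ with $Q$ orthogonal. After the passive interferometer $Q^T$, the controller needs only the quadrature $-\beta p_l+\lambda_lx_l$ of output $l$. One homodyne detector per output measures it.

Since $[x_{\rm out},p_{\rm at}^T]=2i\sqrt{\eta_2}\,\mathbb 1$, the response is $K=2\sqrt{\eta_2}\,w^T\mathcal Jw=J$. The total force is

$$
F=\gamma^{1/2}p_0+w^T(p_{\rm at}-\beta p_{\rm out})+\frac{Jw^{-1}x_{\rm out}}{2\sqrt{\eta_2}} .\tag{D2}
$$

The three terms have no symmetrized cross-correlations. Adding their covariances gives Eq. (13).

By Eq. (8), one step is exactly the exponential of $\tau$ times the last two terms of Eq. (10). The Trotter formula then gives Eq. (10) as $\tau\to0$.

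## Appendix E: The entanglement threshold

Here we prove Result 3 by phase-space sampling, in the manner of Ref. [19]. Describe the controller by a Wigner function whose values are operators on the emitters. The allowed preparations, channels and measurements act as classical stochastic operations on its phase-space point. It remains to simulate one pass.

On the block $(z,z')$, the kick shifts $x_{\rm at}$ by $\sqrt\tau\,w(z+z')$. It also multiplies the Wigner function by $\exp[-i\sqrt\tau(z-z')^T(w^Tp_{\rm at}+\gamma^{1/2}p_0)]$. Given $(x_{\rm in},p_{\rm in})$, sample $p_e$ from the vacuum distribution. This fixes $p_{\rm out}$, and the part of the phase that depends on $p_{\rm in}$ and $p_e$ is a product of local unitaries.

Now integrate over the other vacuum variables. The output is $x_{\rm out}=\sqrt\eta\,x_{\rm in}+\ell y$, where the outcome $y$ is accompanied by the map

$$
\rho_{zz'}\mapsto\mathcal G\big(y-\sqrt\tau\,\alpha(z+z')\big)\,e^{-\tau(z-z')^T\nu(z-z')/2}\,\rho_{zz'} .\tag{E1}
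$$

Here $\mathcal G$ is the standard normal density.

To simulate this map, measure each emitter with the Kraus operators $(2\pi)^{-1/4}\exp[-(u_j-2\sqrt{\tau\Lambda_j}\,O_j)^2/4]$. This multiplies $\rho_{zz'}$ by

$$
\mathcal G\big(u-\sqrt\tau\,\Lambda^{1/2}(z+z')\big)\,e^{-\tau(z-z')^T\Lambda(z-z')/2}.\tag{E2}
$$

Set $y=\alpha\Lambda^{-1/2}u+\xi$, where $\xi$ is classical Gaussian noise with covariance $\mathbb 1-\alpha\Lambda^{-1}\alpha^T$. This covariance is positive semidefinite because $\mu\preceq\Lambda$. Then apply local rotations $\exp(-i\sum_j\chi_jO_j)$, with Gaussian angles of covariance $\tau(\nu-\Lambda)\succeq0$.

These operations reproduce Eq. (E1) using only local measurements, local unitaries and classical communication. Induction over the steps, conditioned on the record, proves the first claim.

If $C_*>1$, choose a finite $s$ with $\mu_s\equiv\alpha_s^2>\nu_s$. For two qubits with $O_j=\sigma_j^z$, take $J_{12}=2\mu_s$ and $J_{jj}=0$. Result 1(b) gives $D=D_0\mathbb 1$ with $D_0=\nu_s+\mu_s<J_{12}$.

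Start from $|{+}{+}\rangle$, where $|\pm\rangle$ are the eigenstates of $\sigma^x$. On the span of $|{-}{+}\rangle$ and $|{+}{-}\rangle$, the partial transpose of $\rho(t)$ is

$$
t\begin{pmatrix}D_0&-iJ_{12}\\ iJ_{12}&D_0\end{pmatrix}+O(t^2).\tag{E3}
$$

It has a negative eigenvalue for small $t>0$, so the state is entangled [20].

## Appendix F: Ising evolution beyond second order

Here we prove Result 4 by a finite-difference argument analogous to that of Ref. [21]. The history $z$ is now constant. By properties 1–3, the factors containing $p_{e,n}$ in Eq. (A4) can be moved to the right, and all the other factors commute. Hence

$$
U_z=e^{-i\sqrt\tau\,z^T\sum_n\zeta_n}\;e^{-i\sqrt\tau\,z^T\sum_n\Phi_n}\;e^{-i\sqrt{\tau\mu}\,z^T\sum_np_{e,n}} .\tag{F1}
$$

The last factor puts the time-averaged mode $L^{-1/2}\sum_ne_{nk}$ in the coherent state $|z_k\sqrt{\mu T}\rangle$. Let $P_\pm$ be the projectors on these two states. Their overlap is $q=e^{-2\mu T}$.

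Take $z_j=1$, $z_j'=-1$ and $z_k=z'_k$ for $k\ne j$. Equation (F1) gives

$$
I=e^{-2\nu T}\operatorname{Tr}\Big[W\bigotimes_{k\ne j}P_{z_k}\Big].\tag{F2}
$$

Here $W$ is the matrix element of the unitary $\exp(-2i\sqrt\tau\sum_n\Phi_{nj})$ over all other degrees of freedom. It is independent of the $z_k$ and satisfies $\|W\|\le1$.

By assumption, $I=e^{-\Gamma_j}\prod_{k\neq j}e^{-i\vartheta_kz_k}$ with $\vartheta_k=2J_{jk}T$. Multiply both expressions for $I$ by $\prod_{k\neq j}e^{i\psi_kz_k}/2$ and sum over the $z_k$. This yields

$$
e^{-\Gamma_j}\prod_{k\ne j}|\cos(\vartheta_k-\psi_k)|\le e^{-2\nu T}\prod_{k\ne j}\|X_k\|_1,\qquad
X_k=\tfrac12\big(e^{i\psi_k}P_++e^{-i\psi_k}P_-\big).\tag{F3}
$$

In the basis of even and odd cat states, $X_k$ has diagonal entries $\frac12(1\pm q)\cos\psi_k$. Both off-diagonal entries equal $\frac i2\sqrt{1-q^2}\sin\psi_k$. For a $2\times2$ matrix, $\|X\|_1^2=\operatorname{Tr}X^\dagger X+2|\det X|$, so

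$$
\|X_k\|_1^2=\cos^2\psi_k+(1-q^2)\sin^2\psi_k .\tag{F4}
$$

Choose $(\cos\psi_k,\sin\psi_k)\propto\big(\cos\vartheta_k,\ \sin\vartheta_k/(1-q^2)\big)$. Then

$$
\frac{\cos^2(\vartheta_k-\psi_k)}{\|X_k\|_1^2}=1+\frac{q^2\sin^2\vartheta_k}{1-q^2}.\tag{F5}
$$

Taking the logarithm of Eq. (F3) gives Eq. (14).

## Appendix G: Dissipative and chiral couplings

Here we solve Eq. (9) for the two-emitter examples of Sec. V. The dissipator in Eq. (10) is $\sum_{jk}S_{jk}(O_k\rho O_j-\frac12\{O_jO_k,\rho\})$.

For correlated decay, $K=k\epsilon$, where $\epsilon$ is antisymmetric with $\epsilon_{12}=1$. Then $G=a\epsilon+iB$ with $a=k/(2\sqrt\mu)$ and $B$ real. The rates are $R_\pm=v_\pm^\dagger Sv_\pm$, where $v_\pm=(1,\mp i)^T/\sqrt2$. With $b=\operatorname{Tr}B/2$, Eq. (9) gives

$$
R_\pm\ge\nu+|v_\pm^\dagger Gv_\pm|^2\ge\nu+(b\mp a)^2 .\tag{G1}
$$

Using $R_+=R_-+4a\sqrt\mu$, we obtain

$$
R_-\ge\nu+\max\big\{(b+a)^2,\ (b-a)^2-4a\sqrt\mu\big\}.\tag{G2}
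$$

The right side is minimized by $b=-\min(a,\sqrt\mu)$, which gives Eq. (15). The choice $B=b\mathbb 1$ and $D=(R_-^{\min}+k)\mathbb 1$ satisfies Eq. (9), so the bound is attained.

For the chiral coupling, the cascaded form is

$$
S-\nu=\begin{pmatrix}R_1&-ik/2\\ ik/2&R_2\end{pmatrix},\qquad R_1R_2=k^2/4 .\tag{G3}
$$

Equation (B3) requires $R_2\ge k^2/4\mu$, which is equivalent to $R_1\le\mu$. Conversely, let $R_1=\lambda\mu$ with $0<\lambda\le1$. Take $G$ with first column $\big(-i\lambda\sqrt\mu,\ k/(2\sqrt\mu)\big)^T$ and second column zero. Then $2(\operatorname{Re}G)\alpha=K$ and $GG^\dagger=\lambda(S-\nu)\preceq S-\nu$, so Eq. (9) holds.

## References

[1] S. Zeytinoğlu, A. İmamoğlu and S. Huber, Phys. Rev. X **7**, 021041 (2017); arXiv:1608.02937.

[2] W. Qin *et al.*, Phys. Rev. Lett. **120**, 093601 (2018).

[3] C. Leroux, L. C. G. Govia and A. A. Clerk, Phys. Rev. Lett. **120**, 093602 (2018).

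[4] S. C. Burd *et al.*, Nat. Phys. **17**, 898 (2021).

[5] A. Tiwari, C. Cormick and C. Arenz, arXiv:2602.16655.

[6] T. M. Karg *et al.*, Phys. Rev. A **99**, 063829 (2019); arXiv:1901.06891.

[7] A. Karnieli, O. Tziperman, C. Roques-Carmes and S. Fan, arXiv:2405.20241.

[8] C. A. Muschik, K. Hammerer, E. S. Polzik and J. I. Cirac, Phys. Rev. Lett. **111**, 020501 (2013).

[9] J. Lammers, H. Weimer and K. Hammerer, Phys. Rev. A **94**, 052120 (2016); arXiv:1606.04475.

[10] A. S. Holevo, *Probabilistic and Statistical Aspects of Quantum Theory* (North-Holland, 1982).

[11] J. Gu and K. Liu, arXiv:2605.03340.

[12] H. Shi and Q. Zhuang, npj Quantum Inf. **9**, 27 (2023).

[13] C. M. Trail, P. S. Jessen and I. H. Deutsch, Phys. Rev. Lett. **105**, 193602 (2010).

[14] R. P. Feynman and F. L. Vernon, Ann. Phys. (N.Y.) **24**, 118 (1963).

[15] S. Daryanoosh and H. M. Wiseman, arXiv:1312.1783.

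[16] P. Lewalle *et al.*, arXiv:1910.01206.

[17] D. Kafri and J. M. Taylor, arXiv:1311.4558.

[18] H. Vahlbruch, M. Mehmet, K. Danzmann and R. Schnabel, Phys. Rev. Lett. **117**, 110801 (2016).

[19] A. Mari and J. Eisert, Phys. Rev. Lett. **109**, 230503 (2012).

[20] A. Peres, Phys. Rev. Lett. **77**, 1413 (1996).

[21] D. G. Chapman and H. Robbins, Ann. Math. Statist. **22**, 581 (1951).
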